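\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\Sp}{\mathbb S^2}
\newcommand{\cD}{\mathcal D}
\newcommand{\eps}{\varepsilon}

\title{On the minimal $3$-partition of the sphere:\\
a proof without free boundary theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Helffer, Hoffmann-Ostenhof and Terracini showed that three equal lunes form
the only spectral minimal $3$-partition of $\Sp$. We give a short proof which
applies to arbitrary open cells and needs neither the existence nor the
regularity theory of minimal partitions. That theory is replaced by following
one eigenfunction of a Schr\"odinger operator while its potential is switched
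off.
\end{abstract}

\section{Introduction}

We return to the theorem of Helffer, Hoffmann-Ostenhof and Terracini
\cite{HHT} on $3$-partitions of the sphere, with the aim of deducing it from
classical facts on linear elliptic equations.

Let $\Delta$ be the Laplace--Beltrami operator of the unit sphere $\Sp$, and
let $\theta$ and $\phi$ be the colatitude and the longitude. A \textbf{domain}
is a nonempty connected open subset $D$ of $\Sp$, and $\lambda(D)$ is its
lowest Dirichlet eigenvalue. A \textbf{$3$-partition} is a triple
$\cD=(D_1,D_2,D_3)$ of pairwise disjoint domains, called its cells. We set
\[
\Lambda(\cD)=\max_i\lambda(D_i),\qquad
\mathfrak L_3(\Sp)=\inf_{\cD}\Lambda(\cD),
\]
and call $\cD$ \textbf{minimal} if it attains the infimum. In \cite{HHT} the
cells are required to be regular, so that in particular their boundaries are
finite unions of arcs. No such assumption is made here.

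The \textbf{Y}-partition consists of the lunes
\[
Y_i=\{2\pi(i-1)/3<\phi<2\pi i/3\},\qquad i=1,2,3 .
\]
The ground state of $Y_i$ is $\sin^{3/2}\theta\,|\sin(3\phi/2)|$, and
$\lambda(Y_i)=15/4$.

\begin{theorem}\label{main}
We have $\mathfrak L_3(\Sp)=15/4$. If $\cD$ is a minimal $3$-partition then,
after a rotation and a relabelling, $D_i\subset Y_i$ and $Y_i\setminus D_i$
has zero capacity for each $i$. If moreover $\partial D_i$ is a finite union of
arcs, then $D_i=Y_i$.
\end{theorem}

This contains \cite[Theorem~1.1]{HHT}. The question comes from Bishop's
conjecture \cite{Bis} that the \textbf{Y}-partition also minimizes
$\sum_i\lambda(D_i)$, which we do not address. Sundqvist \cite{Sun} has
recently deduced from the spherical theorem its analogue for the disk.

The proofs known to us all begin with a minimizer and the structure of its
free boundary, as provided by \cite{CTV,HHTnodal} and related works. In
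\cite{HHT} this theory, Euler's formula and the Lyusternik--Shnirelman theorem
yield two antipodal boundary points, and the partition is then lifted to a
double covering. Soave and Terracini \cite{ST}, for the value, and Ognibene and
Velichkov \cite[Corollary~3.6]{OV}, for uniqueness, treat spheres of every
dimension. They combine free boundary regularity with Almgren's monotonicity
formula and dimension reduction. Our argument is confined to $\Sp$, but it uses
none of this nonlinear theory, and the existence of a minimizer is one of its
conclusions. It rests on the following distinction.

\begin{definition}
A $3$-partition is \textbf{nested} if, after a relabelling, $D_1$ and $D_3$ lie
in different connected components of $\Sp\setminus D_2$.
\end{definition}

The two main statements are these.

\begin{proposition}\label{A}
If $\cD$ is not nested, then $\Lambda(\cD)\ge15/4$. In case of equality, $\cD$
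has the form described in Theorem~\ref{main}.
\end{proposition}

\begin{proposition}\label{B}
If $\cD$ is a $3$-partition and $\Lambda(\cD)<E<6$, then there is a non-nested
$3$-partition $\cD'$ with $\Lambda(\cD')\le E$.
\end{proposition}

The proof goes as follows.
\begin{enumerate}
\item For a non-nested partition, a count of components gives an axis around
which no cell winds (Section~\ref{s:axis}).
\item The three ground states then lift to odd functions on a double covering,
where only two odd eigenvalues lie below $15/4$ (Section~\ref{s:cover}).
\item A nested partition gives a solution of $-\Delta f=Vf$, $V\le E$, with at
least three nodal domains. We deform it into a spherical harmonic with at most
two. On the way the nodal set crosses itself, and the nodal domains at the
crossing give a non-nested partition (Section~\ref{s:deform}).
\item A nested partition is never minimal, because $15/4$ is not an eigenvalue
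of the sphere (Section~\ref{s:end}).
\end{enumerate}

Step~2 is the idea of \cite{HHT}, as is the use of the antipodal map to prepare
for it; see \cite{BCCM} for a homological version. We prove what we need of it.
The main new point is Step~3. Following a nodal set along a deformation is a
familiar device in work on the nodal line conjecture \cite{Lin,Mel}, and
monotone eigenvalue branches for a potential placed on a nodal set are used in
\cite{BCM} to compute nodal deficiencies. Step~4 is a variant of the pair
compatibility argument of \cite{HH}.

\section{Notation and classical facts}\label{s:facts}

All functions are real, and elements of $H^1_0(D)$ are extended by zero to
$\Sp$. Given a $3$-partition, $u_i$ denotes a positive ground state of $D_i$.
The nodal domains of a function $f$ are the components of $\{f\neq0\}$. A
\textbf{singular zero} is a point where $f$ and $\nabla f$ both vanish.

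We use freely the variational principle, elliptic regularity, Hopf's lemma,
and the fact that an eigenfunction restricts to a ground state on each of its
nodal domains. A domain $D$ is exhausted by smooth domains $D'\Subset D$, and
$\lambda(D')\to\lambda(D)$ along the exhaustion. The eigenvalues of $\Sp$ are
$0,2,6,\dots$, the first two corresponding to constant and linear functions.
We also need two classical theorems.

\begin{itemize}
\item[(F1)] (\cite{HW}, see also \cite{Che}.) Let $f\not\equiv0$ solve
$-\Delta f=Vf$ on $\Sp$, with $V$ smooth. At each zero, $f$ vanishes to finite
order, and its leading Taylor term in normal coordinates is a homogeneous
harmonic polynomial.
\item[(F2)] (Rellich, see \cite[Theorem~VII.3.9]{Kato}.) Let $W$ be smooth.
The eigenvalues of $-\Delta+tW$, and an orthonormal basis of corresponding
eigenfunctions in $L^2(\Sp)$, can be parametrized analytically by
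$t\in\mathbb R$.
\end{itemize}

Finally, we record a remark of general topology.
\begin{itemize}
\item[(F3)] If $D$ is a domain and $C$ is a component of $\Sp\setminus D$, then
$\Sp\setminus C$ is a domain.
\end{itemize}
Indeed, the components of $\Sp\setminus D$ are closed, and each meets
$\overline D$, since otherwise it would be open as well. Hence the union of $D$
with any family of them is connected.

\section{On antipodal points for non-nested partitions}\label{s:axis}

We write $-U$ for the image of a set $U$ under the antipodal map.

\begin{lemma}\label{even}
If $U$ and $U'$ are disjoint domains with $\lambda(U)<6$ and $\lambda(U')<6$,
then $U$ meets $-U'$.
\end{lemma}

\begin{proof}
Otherwise the symmetric open sets $U\cup(-U)$ and $U'\cup(-U')$ are disjoint.
Each has lowest eigenvalue less than $6$ and an even ground state, namely
$w(x)+w(-x)$ for any nonnegative ground state $w$. Some nonzero combination of
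these two functions has mean zero. Being even, it is also orthogonal to the
linear functions. Its Rayleigh quotient is thus at least $6$, a contradiction.
\end{proof}

\begin{lemma}\label{axis}
Let $\cD$ be non-nested, with $\Lambda(\cD)<6$. There is a point $p$ such that,
for each $i$, one component of $\Sp\setminus D_i$ contains both $p$ and $-p$.
\end{lemma}

\begin{proof}
Let $C_i$ be the component of $\Sp\setminus D_i$ containing the two other
cells. By (F3), $U_i=\Sp\setminus C_i$ is a domain. It contains $D_i$, so
$\lambda(U_i)<6$. For $j\ne i$, the connected set $U_j$ avoids $D_i$ and
contains $D_j$, hence lies in $C_i$. So the $U_i$ are disjoint, and their union
$U$ has three components. We need a point $p$ outside $U\cup(-U)$.

Suppose that $U\cup(-U)=\Sp$. Since $H_1(\Sp)=0$, the Mayer--Vietoris sequence
\[
0\to H_0(U\cap(-U))\to H_0(U)\oplus H_0(-U)\to H_0(\Sp)\to0
\]
shows that $U\cap(-U)$ has $3+3-1=5$ components. But this set is the disjoint
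union of the open sets $U_i\cap(-U_j)$, and the six of them with $i\ne j$ are
nonempty by Lemma~\ref{even}. This is a contradiction.
\end{proof}

\section{The double covering and proof of Proposition~\ref{A}}\label{s:cover}

\subsection{An inequality for odd functions}

Let $\Sigma$ be the double covering of the sphere without its poles, obtained
by taking $\phi$ modulo $4\pi$. A function on $\Sigma$ is \textbf{odd} if
$v(\theta,\phi+2\pi)=-v(\theta,\phi)$. Let $\mathcal H$ be the closure in
$H^1(\Sigma)$ of the odd functions in $C_c^\infty(\Sigma)$.

\begin{lemma}\label{odd}
If $v\in\mathcal H$ is $L^2$-orthogonal to $\sin^{1/2}\theta\,\cos(\phi/2)$ and
$\sin^{1/2}\theta\,\sin(\phi/2)$, then
$\int|\nabla v|^2\ge\frac{15}4\int v^2$. In case of equality there are
constants $A,B,\alpha,\beta$ such that
\begin{equation}\label{form}
v=\sin^{3/2}\theta\,\Big(A\sin\frac{3(\phi-\alpha)}2
+B\cot\theta\,\sin\frac{\phi-\beta}2\Big).
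\end{equation}
\end{lemma}

\begin{proof}
For $m=\frac12,\frac32,\dots$ and $n=0,1,\dots$, let $P_{m,n}$ be the
orthogonal (Gegenbauer) polynomial of degree $n$ for the weight $(1-s^2)^m$ on
$(-1,1)$. By the completeness of Fourier series and of polynomials, the
functions
\[
\sin^m\theta\,P_{m,n}(\cos\theta)\cos m\phi,\qquad
\sin^m\theta\,P_{m,n}(\cos\theta)\sin m\phi
\]
form an orthogonal basis of the odd part of $L^2(\Sigma)$. Gegenbauer's
equation
\[
(1-s^2)P''-2(m+1)sP'+n(n+2m+1)P=0
\]
says that they are eigenfunctions of $-\Delta$, with eigenvalue
$(m+n)(m+n+1)$. Call them $e_k$ after normalization, and let $\mu_k$ be the
eigenvalues. The identity $\int|\nabla v|^2=\sum_k\mu_k\langle v,e_k\rangle^2$
holds for odd $v\in C_c^\infty(\Sigma)$ by integration by parts, and extends to
$\mathcal H$ by density. The lowest eigenvalue $3/4$ comes from
$(m,n)=(\frac12,0)$, which gives the two functions in the statement. The next
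is $15/4$. It comes from $(\frac32,0)$ and $(\frac12,1)$, which give
\eqref{form}.
\end{proof}

\subsection{The lower bound}

Let $\cD$ be non-nested, with $\Lambda(\cD)\le15/4$. Take the points $\pm p$ of
Lemma~\ref{axis} as poles. A closed curve in $D_i$ avoids a connected set
containing both poles, so its winding number around the axis is zero. The
preimage of $D_i$ in $\Sigma$ therefore consists of two copies of $D_i$. Define
$v_i\in\mathcal H$ to be $u_i$ on one copy, $-u_i$ on the other, and zero
elsewhere.

Some nonzero combination $v=a_1v_1+a_2v_2+a_3v_3$ satisfies the two
orthogonality conditions of Lemma~\ref{odd}. As the cells are disjoint,
\[
\frac{15}4\int v^2\le\int|\nabla v|^2\le\Lambda(\cD)\int v^2 .
\]
Hence $\Lambda(\cD)=15/4$, and $v$ has the form \eqref{form}.

\subsection{Identification of the cells}

Since $v$ is analytic, it cannot vanish on an open set, so no $a_i$ is zero.
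The function $|v|$ descends to a continuous function on $\Sp$, equal almost
everywhere to $\sum|a_i|u_i$. Each $D_i$ thus lies in a component $G_i$ of
$\{|v|>0\}\subset\Sp$. On $G_i$ the indicator function of $D_i$ equals
$|a_i|u_i/|v|$, which belongs to $H^1_{\rm loc}(G_i)$. An indicator function in
$H^1_{\rm loc}$ has zero gradient, so
\begin{equation}\label{full}
|a_i|u_i=|v|>0\quad\text{almost everywhere in }G_i .
\end{equation}
In particular $G_1$, $G_2$ and $G_3$ are distinct.

Suppose that $B\neq0$. In the dense open set $\{\beta<\phi<\beta+2\pi\}$ of
$\Sp$, the zeros of \eqref{form} then form a continuous graph
$\cot\theta=F(\phi)$, whose complement has two components. So $\{|v|>0\}$ has
at most two components, which is false. Hence $B=0$, and $G_i=Y_i$ after a
rotation and a relabelling.

The quasi-continuous representative of $u_i\in H^1_0(D_i)$ vanishes outside
$D_i$ and satisfies \eqref{full}, in both cases up to a set of zero capacity
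\cite[Section~3.3]{HP}. So $Y_i\setminus D_i$ has zero capacity. Finally, if
$D_i\ne Y_i$ then $\partial D_i$ meets $Y_i$. This is impossible when
$\partial D_i$ is a finite union of arcs, since every subarc has positive
capacity. Proposition~\ref{A} is proved. \qed

\section{Switching off a potential and proof of Proposition~\ref{B}}
\label{s:deform}

Fix $0<E<6$. Let $\mathcal S$ be the set of smooth functions $f\not\equiv0$ on
$\Sp$ such that
\[
-\Delta f=Vf\quad\text{for some smooth function }V\le E .
\]

\subsection{From a nested partition to a solution}

\begin{lemma}\label{realize}
Let $\cD$ be nested, with $\Lambda(\cD)\le E$. Assume that its cells are smooth
and have disjoint closures. Then some $f\in\mathcal S$ has at least three nodal
domains.
\end{lemma}

\begin{proof}
Let $D_2$ separate $D_1$ from $D_3$, and put
$(\eps_1,\eps_2,\eps_3)=(1,-1,1)$. It suffices to find $f\in\mathcal S$ having
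the sign $\eps_i$ on $D_i$, for then no nodal domain meets two cells.

Let $h$ be the continuous function which equals $\eps_i$ on each
$\overline{D_i}$ and is harmonic elsewhere. Choose $\delta>0$ so that the
$3\delta$-neighborhoods $O_i$ of the $D_i$ are disjoint and $\eps_ih>0$ in
$O_i$. Denote by $\sigma_i$ the arc length measure on $\partial D_i$. As
distributions in $O_i$,
\[
\Delta h=b\,\sigma_i,\qquad
\Delta u_i=-\lambda(D_i)u_i+|\partial_\nu u_i|\,\sigma_i ,
\]
where $b$ is bounded and, by Hopf's lemma, the normal derivative
$\partial_\nu u_i$ is bounded away from zero. For a large constant $M$, the
function
\[
g=h+M(u_1-u_2+u_3)
\]
therefore satisfies
\begin{equation}\label{sub}
\eps_ig>0\quad\text{and}\quad(\Delta+E)(\eps_ig)\ge0\qquad\text{in }O_i .
\end{equation}
It is harmonic outside $\bigcup\overline{D_i}$.

It remains to smooth $g$. Put $f(x)=\int_{\Sp}\rho(x\cdot y)g(y)\,dy$, where
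$\rho\ge0$ is smooth, $\rho(1)>0$, and $\rho(x\cdot y)=0$ when
$\operatorname{dist}(x,y)\ge\delta$. This averaging commutes with $\Delta$. So
$f$ satisfies \eqref{sub} in the $2\delta$-neighborhood of $D_i$, and is
harmonic at distance greater than $\delta$ from the cells. Set $V=-\Delta f/f$
in the three $2\delta$-neighborhoods and $V=0$ elsewhere. Then $V$ is smooth,
$V\le E$, and $-\Delta f=Vf$.
\end{proof}

\subsection{The deformation}

\begin{lemma}\label{deform}
If some $f\in\mathcal S$ has at least three nodal domains, then some element of
$\mathcal S$ has a singular zero.
\end{lemma}

\begin{proof}
Let $V$ be the potential of $f$ and $W=E-V\ge0$, so that $(-\Delta+W)f=Ef$. By
(F2) there is an analytic branch
\[
(-\Delta+tW)f_t=\mu(t)f_t,\qquad \|f_t\|_{L^2}=1,\qquad\mu(1)=E .
\]
By elliptic regularity, $t\mapsto f_t$ is continuous in $C^1(\Sp)$. Since
$\mu'(t)=\int Wf_t^2\ge0$, we have $\mu(t)-tW\le E$ for $0\le t\le1$. Thus
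$f_t\in\mathcal S$ for these $t$. Changing the sign of the branch if necessary,
we may assume $\langle f,f_1\rangle\ge0$. The segment from $f$ to $f_1$ then
consists of nonzero eigenfunctions of $-\Delta+W$ with eigenvalue $E$, and also
lies in $\mathcal S$.

We have joined $f$ to $f_0$ by a path in $\mathcal S$ which is continuous in
$C^1$. Now $f_0$ is a spherical harmonic with eigenvalue $\mu(0)\le E<6$, so it
has at most two nodal domains. Along a $C^1$-continuous path of functions
without singular zeros, the nodal sets are isotopic and the number of nodal
domains is constant. Hence some function on our path has a singular zero.
\end{proof}

\subsection{From a singular zero to a non-nested partition}

\begin{lemma}\label{cross}
If $f\in\mathcal S$ has a singular zero $q$, then three of its nodal domains
form a non-nested partition $\cD'$ with $\Lambda(\cD')\le E$.
\end{lemma}

\begin{proof}
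By (F1), the leading term of $f$ at $q$ is $c\,r^k\sin k\omega$ in suitable
polar coordinates, with $c\ne0$ and $k\ge2$. So there are four short segments
issuing from $q$ on which $f$ has, in cyclic order, the signs $+,-,+,-$. If the
two positive segments lay in one nodal domain and the two negative ones in
another, we could complete them to two closed curves meeting only at $q$ and
crossing there. This is impossible on the sphere. Hence $q$ lies in the closure
of three distinct nodal domains. The union of any two of them with $\{q\}$ is
connected and avoids the third, so they are not nested.

Let $D$ be one of them, with $f>0$ on $D$, say. For $\eta>0$, the function
$w=(f-\eta)^+\mathbf 1_D$ is Lipschitz with compact support in $D$, and
\[
\int|\nabla w|^2=\int Vfw\le E\int fw .
\]
Letting $\eta\to0$ gives $\lambda(D)\le E$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{B}]
Replace the cells by smooth relatively compact subdomains, keeping
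$\Lambda<E$. If the new partition is not nested, we are done. If it is nested,
apply Lemmas~\ref{realize}, \ref{deform} and \ref{cross} in turn.
\end{proof}

\section{On the case of equality and proof of Theorem~\ref{main}}\label{s:end}

If some $3$-partition had $\Lambda<15/4$, Proposition~\ref{B} would give a
non-nested one with $\Lambda<15/4$, contrary to Proposition~\ref{A}. In view of
the \textbf{Y}-partition, we conclude that
\begin{equation}\label{value}
\mathfrak L_3(\Sp)=\frac{15}4 .
\end{equation}
The rest of the theorem follows from Proposition~\ref{A} and the next lemma.

\begin{lemma}
A $3$-partition with $\Lambda(\cD)=15/4$ is not nested.
\end{lemma}

\begin{proof}
Suppose that $D_3$ and $D_1$ lie in distinct components $C$ and $C'$ of
$\Sp\setminus D_2$. By (F3), $\Omega=\Sp\setminus C$ and
$\Omega'=\Sp\setminus C'$ are domains, and they cover $\Sp$. Note that $\Omega$
contains $D_1\cup D_2$ and avoids $\overline{D_3}$.

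We claim that the second Dirichlet eigenvalue of $\Omega$ is at least $15/4$.
Otherwise, by shrinking two nodal domains of a second eigenfunction, we find
disjoint domains $D_1',D_2'\Subset\Omega$ with $\lambda(D_i')<15/4$. For small
$\delta$, the $\delta$-neighborhood $D_3'$ of $D_3$ avoids both. Moreover
$\lambda(D_3')<\lambda(D_3)$, because $u_3$ vanishes on the nonempty open set
$D_3'\setminus\overline{D_3}$ and so is not a ground state of $D_3'$. This
contradicts \eqref{value}.

Choose $a$ so that $au_1+u_2$ is orthogonal to the positive ground state of
$\Omega$. Its Rayleigh quotient is at most $15/4$. By the claim, it solves
$-\Delta w=\frac{15}4w$ in $\Omega$. In the same way, some $u_2+cu_3$ solves
this equation in $\Omega'$. Since $u_3$ vanishes in $\Omega$ and $u_1$ in
$\Omega'$, the nonzero function $au_1+u_2+cu_3$ solves it on
$\Omega\cup\Omega'=\Sp$. But $15/4$ is not an eigenvalue of $\Sp$.
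\end{proof}

\end{document}
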